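\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Ribbon disks with the same exterior]{A short construction of ribbon disks with the same exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Tange found infinitely many ribbon disks with diffeomorphic exteriors whose boundaries are distinct annulus twists of $4_1\#4_1$. We give a short proof of their theorem. The exteriors are identified by one explicit formula, and the knots are distinguished by counting how often a meridian must cross a torus.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Gordon and Luecke \cite{GL}, a knot in $S^3$ can be recovered from its exterior. For a $2$-knot in $S^4$, the exterior leaves at most two possibilities \cite{Gluck}. One can ask how much ambiguity there is for slice disks in $B^4$. Write $\zeta(X)$ for the number of equivalence classes of slice disks with exterior $X$. The following question is due to Hitt and Sumners \cite[Section~4]{HS}.

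\vskip 2mm
\noindent
\textbf{Question 1.} Can $\zeta(X)$ be infinite?
\vskip 2mm

Abe and Tange answered it with the next theorem, of which we give a new proof.

\begin{thm}[Abe--Tange \cite{AT2}]\label{thm:main}
There exist slice disks $D_0,D_1,D_2,\dots$ in $B^4$ such that:
\begin{enumerate}
\item all the $D_n$ have diffeomorphic exteriors;
\item if $m\ne n$, then the knots $\partial D_m$ and $\partial D_n$ are inequivalent, and hence so are $D_m$ and $D_n$;
\item every $D_n$ is a ribbon disk;
\item $\partial D_n$ is the result of the $n$-fold annulus twist on $4_1\#4_1$.
\end{enumerate}
\end{thm}

\begin{cor}
Some ribbon disk exterior $X$ has $\zeta(X)=+\infty$.
\end{cor}

In \cite{AT2}, the disks are defined in a nontrivial handle diagram of $B^4$, and (1), (3) and (4) are proved by handle moves. Statement (2) is taken from a separate paper of Takioka \cite{Takioka}, which computes the $\Gamma$-polynomials of all the boundary knots.

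We define $D_n$ by joining two parallel disks with a band and twisting the band along an annulus, so that (3) and (4) can be read off from the definition. The twist has the form $(q,z)\mapsto(q,f(q)z)$, and the same formula proves (1). The main saving is in (2). The common $0$-surgery is the double of the figure-eight knot exterior, so it contains a canonical torus. The formula shows that, up to homotopy, the meridian of $\partial D_n$ crosses this torus $2n$ times and no fewer. No knot polynomial, volume estimate or sequence of diagram moves is needed.
\vskip 2mm

We comment on earlier work. The annulus twist and its application to $4_1\#4_1$ are due to Osoinach \cite{Osoinach}, who obtained infinitely many knot types by a hyperbolic volume argument. Our twist is the rotation of a $1$-handle which restricts to Gluck's map \cite{Gluck} on the boundary. It plays the role of the local handle move in \cite[Section~3]{AT2}. The idea of distinguishing disks with a common exterior by their meridians goes back to the higher-dimensional work of Plotnick \cite{Plotnick} and Suciu \cite{Suciu}. Our count is a homotopy version of the hitting number of a toroidal surgery, for which see Teragaito \cite{Teragaito}; as we recall, its unboundedness in Osoinach's family is already noted there. Baker, Bowman and Luecke \cite[Section~5.4]{BBL} use hitting numbers to distinguish annulus twists of knots in handlebodies.

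There are two more recent relatives of Theorem \ref{thm:main}. Meier and Zupan \cite{MZ} found infinitely many non-isotopic ribbon disks with the same exterior and the same boundary. Breen \cite{Breen} found arbitrarily large finite families of Lagrangian disks with the same exterior, which he distinguished by hyperbolic volume.
\vskip 2mm

Section 2 collects the standard material that we use. Section 3 constructs the disks and proves (1) and (2). Section 4 verifies (3) and (4).

\section{Basic definitions and facts}

Everything is smooth, corners are rounded, $I=[-1,1]$, and $B^2\subset\mathbb C$ is the unit disk. A \textit{slice disk} is a properly embedded disk in $B^4$. It is a \textit{ribbon disk} if it arises by pushing in the interior of an immersed disk in $S^3$ all of whose singularities are of ribbon type. Knots or disks are \textit{equivalent} if some diffeomorphism of the ambient manifold, possibly orientation-reversing, carries one to the other. An \textit{exterior} is the complement of an open tubular neighborhood. The boundary of the exterior of a slice disk $D$ is the $0$-surgery on $\partial D$.

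Let $A\cong[0,1]\times S^1$ be an annulus in $S^3$, and let $K$ be a knot that meets a product neighborhood $A\times[0,1]$ in fibers over interior points of $A$. The \textit{$n$-fold annulus twist} replaces these arcs of $K$ by their images under
\begin{equation}\label{eq:twist}
(r,z,t)\longmapsto (r,e^{2\pi i nt}z,t).
\end{equation}
Equivalently, one performs $1/n$ and $-1/n$ surgeries on the components of $\partial A$, relative to the framing given by $A$. See \cite{Osoinach}, \cite[Section~2]{AT1} and \cite[Definition~1.1]{BGL}.
\vskip 2mm

Next we recall the exterior of a disk with one band. Take two standard disjoint disks in $B^4$, bounded by an unlink $U_-\cup U_+$, and let $W$ be their exterior. Then $\partial W$ consists of the exterior of the unlink and two solid tori $m_\pm\times B^2$, where $m_\pm\times\{z\}$ is a meridian of $U_\pm$ for each $z\in S^1$. Given a band $b\subset S^3$ from $U_-$ to $U_+$, let $D(b)$ be the slice disk formed by the two disks and $b$, with its interior pushed in. Let $b^\perp$ be a thin band with the same core as $b$ and transverse to $b$.

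The usual handle diagram of the exterior of $D(b)$ has dots on $U_\pm$ and one $0$-framed $2$-handle. Its attaching circle is the band sum along $b^\perp$ of the meridians at the two feet of $b$; see \cite[Section~6.2]{GS}. If we move these meridians radially to the cores of the solid tori, prolonging $b^\perp$ behind them, the description reads as follows.

\begin{fact}\label{fact:exterior}
Give the cores $m_\pm\times\{0\}$ their product framings, and let $\gamma(b)\subset\partial W$ be their framed band sum along $b^\perp$. The exterior of $D(b)$ is $W$ with a $2$-handle attached along $\gamma(b)$. For $z\in S^1$ away from the foot of $b$, the circle $m_+\times\{z\}$ is a meridian of $\partial D(b)$.
\end{fact}

Finally, let $E$ be the exterior of $4_1$, and put
\[
M=\partial(E\times I),\qquad T=\partial E\times\{0\}.
\]
The torus $T$ cuts $M$ into two \textit{halves}, each a copy of $E$. The group $\pi_1(E)$ is nonabelian and $\partial E$ is incompressible. Since $4_1$ is hyperbolic \cite{Thurston}, the JSJ decomposition of $M$ consists of the single torus $T$. The uniqueness of this decomposition \cite{JS,Johannson} gives the following.

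\begin{fact}\label{fact:JSJ}
Every diffeomorphism of $M$ is isotopic to one that preserves $T$.
\end{fact}

For a loop $\ell$ in $M$, let $\iota(\ell)$ be the least number of crossings with $T$ among loops that are transverse to $T$ and freely homotopic to $\ell$. This number does not depend on the direction of $\ell$. By Fact \ref{fact:JSJ}, it is invariant under all diffeomorphisms of $M$. Call a path in one half, with endpoints on $T$, \textit{essential} if it cannot be homotoped into $T$ within that half, keeping its endpoints fixed. The next lemma is the usual normal form argument for amalgamated products \cite{Serre}.

\begin{lem}\label{lem:tree}
If a loop $\ell$ is a product of $2n\ge2$ essential paths lying alternately in the two halves, then $\iota(\ell)=2n$.
\end{lem}

\begin{proof}
Pushing the interiors of the paths off $T$ gives $\iota(\ell)\le 2n$. In the universal cover of $M$, the lifts of the halves are simply connected. They are the vertices of a tree whose edges are the lifts of $T$. A lift of an essential path joins two different lifts of $T$. Hence a bi-infinite lift of $\ell$ traces a line in the tree without backtracking, and the covering transformation given by $\ell$ translates this line by $2n$. It therefore moves every vertex by at least $2n$, so $\iota(\ell)\ge 2n$.
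\end{proof}

\section{Proof of the first half of Theorem \ref{thm:main}}

We first define the disks, and then prove (1) and (2).

Let $Q=\{q\in\mathbb C:|q|\le2\}$ and $B^4=Q\times B^2$. Our two standard disks are $\{\pm1\}\times B^2$. Let $P$ be $Q$ with open disks of small radius $\varepsilon$ about $\pm1$ removed, and let $m_\pm$ be the two new boundary circles. Regard $I$ as the real diameter of $B^2$, and put
\[
W=P\times B^2,\qquad B^3=Q\times I,\qquad H=P\times I.
\]
Thus $W$ is the exterior of the two disks, and the handlebody $H$ is the exterior of the arcs $t_\pm=\{\pm1\}\times I$ in $B^3$. We also view $B^2$ as the square $I\times I$, with real diameter $I\times\{0\}$. Then $B^4=B^3\times I$ and $W=H\times I$.

\vskip 2mm
\noindent\textbf{The band.}
We use the standard two-bridge position of $4_1$ (see \cite{HT}). View $\partial B^3$ as a pillowcase, that is, as the quotient of $\mathbb R^2$ by the group generated by half-turns about the points of $\mathbb Z^2$. We do this so that the boundary of the unit square maps onto the \textit{seam} $\partial([-2,2]\times I)$, with the vertices $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ going to the endpoints $(-1,-1)$, $(1,-1)$, $(1,1)$, $(-1,1)$ of $t_\pm$. Let $s$ be the image of the segment from $(0,0)$ to $(5,2)$. It joins the lower endpoints of $t_-$ and $t_+$, so
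\[
\alpha=t_-\cup s\cup t_+
\]
is an arc. Closing $\alpha$ with the other arc of slope $2/5$ in $\partial B^3$ gives the two-bridge knot of slope $2/5$, which is $4_1$. We arrange that $s$ is straight and perpendicular to the seam near each point where they meet, including the endpoints of $s$. Put
\[
b=s\times[-\tfrac12,\tfrac12]\subset\partial B^3\times I\subset S^3.
\]
This is a band from $U_-$ to $U_+$ whose feet are centered at $z=-1$.

\vskip 2mm
\noindent\textbf{The twist.}
Let $a=[-1+\varepsilon,1-\varepsilon]\subset P$, and let $N\cong a\times[0,1]$ be a thin product neighborhood of $a$ in $P$. Define $f\colon P\to S^1$ by $f(r,t)=e^{2\pi it}$ on $N$ and $f=1$ elsewhere, with $t$ reparametrized near $0$ and $1$ to make $f$ smooth. Define a diffeomorphism
\[
\Phi\colon W\to W,\qquad \Phi(q,z)=(q,f(q)z).
\]
It preserves $S^3\cap W$, and it is the identity near the two places where $b$ leaves $W$. Applying $\Phi^n$ to $b\cap W$ and keeping the two ends of $b$ therefore gives a band $b_n$. We set
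\[
D_n=D(b_n),\qquad \gamma_n=\gamma(b_n),
\]
and write $X_n$ for the exterior of $D_n$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
The map $\Phi^n$ fixes the cores $m_\pm\times\{0\}$ pointwise and carries $b^\perp$ to $b_n^\perp$. So it carries $\gamma_0$ to $\gamma_n$. Orient $m_\pm$ as parts of $\partial P$, so that both solid tori $m_\pm\times B^2$ are oriented as parts of $\partial W$. Then $\Phi^n$ changes the framing of $m_\pm\times\{0\}$ by $n\deg(f|_{m_\pm})$. Since $f$ is defined on all of $P$ and is constant on $\partial Q$, we have
\[
\deg(f|_{m_-})+\deg(f|_{m_+})=0.
\]
Hence the framing of the band sum is preserved. By Fact \ref{fact:exterior}, $\Phi^n$ extends over the $2$-handle to a diffeomorphism $X_0\to X_n$.
\end{proof}

For (2), we first identify $X_0$. We may take $b^\perp$ to be a strip along $s$ in $\partial B^3$, prolonged up the tubes $m_\pm\times I$ to height $0$. Then $\gamma_0$ lies in the surface $\partial H$ and has the surface framing. In $\partial H$ it is isotopic to the boundary of a disk neighborhood of $s$ in $\partial B^3$. Gluing a $3$-ball to $B^3$ along this disk turns $\alpha$ into a properly embedded arc, knotted as $4_1$. The exterior of this arc is $H$ with a $3$-dimensional $2$-handle $h$ attached along $\gamma_0$. Thus $E=H\cup h$, and Fact \ref{fact:exterior} gives
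\[
X_0=W\cup(h\times I)=E\times I,\qquad \partial X_0=M.
\]
Let $q_0=1-\varepsilon$ be the point $a\cap m_+$, and let $\tau=\{q_0\}\times I$. This arc lies in $\partial H$ and crosses $\gamma_0$ exactly once, at $(q_0,0)$. Its endpoints lie on $\partial E$.

\begin{lem}\label{lem:tau}
The arc $\tau$ cannot be homotoped in $E$ into $\partial E$, keeping its endpoints fixed.
\end{lem}

\begin{proof}
Both maps $\pi_1(\partial H)\to\pi_1(H)\to\pi_1(E)$ are onto, because $H$ is a handlebody and $h$ is a $2$-handle. The arc $\tau$ cuts the attaching annulus of $h$ into a disk, so every loop in $\partial H$ can be homotoped into $\partial E\cup\tau$. If $\tau$ could be homotoped into $\partial E$, then $\pi_1(\partial E)\to\pi_1(E)$ would be onto. This is impossible, since $\pi_1(E)$ is nonabelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
For every $n$, the circle $\mu=m_+\times\{1\}$ in $\partial X_n$ is a meridian of $\partial D_n$. Under the diffeomorphism $X_0\to X_n$ above, it corresponds to the loop
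\[
\mu_n=\Phi^{-n}(\mu)=\{(q,f(q)^{-n}):q\in m_+\}\subset M.
\]
An equivalence between $\partial D_m$ and $\partial D_n$ induces a diffeomorphism of their $0$-surgeries that preserves the meridian, up to isotopy and direction. So it forces $\iota(\mu_m)=\iota(\mu_n)$. It therefore suffices to show that
\[
\iota(\mu_n)=2n\qquad(n\ge0).
\]

The loop $\mu_0=\mu$ lies in $T$ and can be pushed off it, so $\iota(\mu_0)=0$. Let $n\ge1$. The loop $\mu_n$ follows $\mu$, except that its second coordinate goes $n$ times around $S^1$ while $q$ crosses $N$. Hence it is homotopic to $\mu c^n$, where
\[
c=\{q_0\}\times S^1=\partial(\tau\times I)
\]
is suitably directed and the base point is $(q_0,1)$. The homotopy takes place in $\mu\cup\bigl((m_+\cap N)\times S^1\bigr)$. This set misses $\gamma_0$, so it lies in $M$.

The torus $T$ cuts $c$ into two paths $c_1$ and $c_2$, one in each half. The projection $E\times I\to E$ sends $T$ to $\partial E$ and sends each $c_i$ to $\tau$ or its reverse. By Lemma \ref{lem:tau}, both $c_i$ are essential. Since $\mu\subset T$, the path $\mu c_1$ is essential too. Thus
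\[
\mu c^n=(\mu c_1)\,c_2\,(c_1c_2)^{n-1}
\]
is an alternating product of $2n$ essential paths, and Lemma \ref{lem:tree} gives $\iota(\mu_n)=2n$.
\end{proof}

\section{Proof of the second half of Theorem \ref{thm:main}}

The remaining statements follow by looking at where $s$ crosses the seam. The interior of the segment from $(0,0)$ to $(5,2)$ crosses four vertical lines and one horizontal line of the integer grid. So the interior of $s$ crosses the two side edges of the seam four times in all, crosses the top edge once, and misses the bottom edge.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
The circle $U_+$ bounds the disk
\[
\Delta_+=([1,2]\times S^1)\cup(\{2\}\times B^2)\subset S^3,
\]
and pushing $\Delta_+$ across $[1,2]\times B^2$ gives $\{1\}\times B^2$. Define $\Delta_-$ in the same way, replacing $q$ by $-q$. These two disks are disjoint, and they meet $\partial B^3$ in the side edges of the seam. So $b$ passes through them in four ribbon singularities. The same holds for $b_n$, because $\Phi$ is supported in $N\times B^2$, which misses $\Delta_\pm$. Hence $\Delta_-\cup b_n\cup\Delta_+$ is an immersed disk with four ribbon singularities and no others. Pushing in its interior gives $D_n$.
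\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(4)]
Widening $b$ to $s\times I$ shows that $\partial D_0$ is $\partial(\alpha\times I)$, the double of the knotted arc $\alpha$. This is the connected sum of $4_1$ with its reversed mirror image, which is $4_1\#4_1$.

Let $A=a\times S^1$. This annulus lies in the $2$-sphere $\partial([-2,2]\times B^2)\subset S^3$. The knot $\partial D_0$ meets the product neighborhood $N\times S^1$ of $A$ in two fibers. They lie on the two edges of $b$, at the place where $s$ crosses the top edge of the seam. On $N\times S^1$ the map $\Phi^n$ is exactly \eqref{eq:twist}, and the rest of the knot is not moved. So $\partial D_n$ is obtained from $\partial D_0$ by the $n$-fold annulus twist along $A$.
\end{proof}

\begin{rmk}
We expect that our disks are the ones drawn in \cite{AT2}. We have not checked this, and the proof of Theorem \ref{thm:main} does not depend on it.
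\end{rmk}

\begin{rmk}
Every two-bridge knot $J$ has a slope $u/v$ with $u$ even and $v$ odd. If $J$ is hyperbolic, we may replace $(5,2)$ by $(v,u)$, which changes only the numbers of crossings with the seam. So Theorem \ref{thm:main} also holds with $J\#\overline{J}$ in place of $4_1\#4_1$.
\end{rmk}

\end{document}
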